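# Entangling rates and the area law in dissipative open quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small incremental entangling theorem limits the rate at which a Hamiltonian entangles a pure state. We extend it to arbitrary Lindblad semigroups, mixed states and ancillas of any finite dimension. The extension holds for the entanglement of formation, the entanglement cost, the squashed entanglement, and the relative entropy of entanglement and its regularization. If the smaller interacting system has dimension $d$, the maximal rate is $(2\ln d+O(1))\,C$, where $C$ is an explicit function of the coherent and dissipative strengths. For pure dissipation of unit strength and the first three measures, the maximal rate lies between $2\ln d+d^{-6}/10$ and $2\ln d+d^{-6}$ for every $d\ge2$. As a consequence, the area law for mixed states is stable under local Markovian evolution.

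## 1. Introduction

A quantum system becomes entangled with whatever it is coupled to, at a speed limited by the coupling. For Hamiltonian evolution of pure states, this limit was conjectured by Kitaev, studied by Bravyi [1] and proved in ref. [2]. The constant was lowered in ref. [3] and recently by Stottmeister [4].

Khalil and Richert [5] examined this bound in two solvable open systems, with attention to the semigroup property of the evolution. One has a one-dimensional environment, and the other is a spin coupled to an oscillator.

For general semigroups the closest earlier work is that of Vershynina [6]. She bounded the initial growth rate of the relative entropy of entanglement by
$$4\Big(\|H\|+86\sum_k\|L_k\|^2\Big)\ln d,$$
for pure initial states and without ancillas. She asked whether such a bound holds with ancillas, for which entanglement measures it holds, and whether it leads to an area law. Ancillas are essential for the last question, since the rest of a lattice acts as an ancilla for each local coupling.

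In this work we answer these questions for the standard measures and determine the optimal coefficient of $\ln d$. In particular, the coefficient $344$ of the dissipative term becomes $2$.

Section 2 states the results. Section 3 reduces the problem to the evolution between quantum jumps. Sections 4 and 5 prove the upper bounds, and section 6 gives a solvable model which yields the lower bounds. Section 7 derives the area law, and section 8 comments on the results. Technical estimates are collected in the appendices.

## 2. Entangling rates of open quantum systems

### 2.1 The Hamiltonian bound

Two parties hold the systems $aA$ and $Bb$, where $A$ and $B$ interact and $a,b$ are ancillas. All dimensions are finite, and $d=\dim A\ge2$. The problem is symmetric, so $A$ may be taken to be the smaller interacting system. For a pure state and a Hamiltonian $H$ on $AB$, the entanglement entropy obeys [4]
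$$\frac{dS(aA)}{dt}\le(2\ln d+1)\|H\|. \tag{1}$$

The dimension of $B$ is not restricted below, so we absorb $b$ into $B$. We write $\ell=\ln d$ and $\Lambda=2\ln d$.

### 2.2 Definitions

Let $\rho_t=e^{t\mathcal L}\rho$, with
$$\mathcal L\rho=-i[H,\rho]+\sum_kL_k\rho L_k^\dagger-\tfrac12(M\rho+\rho M),\qquad M=\sum_kL_k^\dagger L_k, \tag{2}$$
where $H$ and the $L_k$ act on $AB$. We consider five measures of entanglement across the cut $aA:B$.

- The entanglement of formation $E_F$ is the least average entanglement entropy of a decomposition into pure states. The entanglement cost is $E_C(\rho)=\lim_nE_F(\rho^{\otimes n})/n$ [7].
- The squashed entanglement $E_{sq}$ is the infimum of $\frac12I(aA:B|R)$ over finite-dimensional extensions $\rho_{aABR}$ [8].
- The relative entropy of entanglement $E_R$ is the minimum of $D(\rho\|\sigma)=\mathrm{Tr}\,\rho(\ln\rho-\ln\sigma)$ over separable $\sigma$ [9]. Its regularization is $E_R^\infty(\rho)=\lim_nE_R(\rho^{\otimes n})/n$.

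We use the following standard facts [7–11]. All five measures are symmetric, do not increase under local channels, and equal the entanglement entropy on pure states. All are at least the coherent information $S(B)-S(aAB)$. The measures $E_F$, $E_{sq}$ and $E_R$ are convex and continuous, and $E_R$ does not increase on average under a local measurement.

The maximal rate is
$$\Gamma_E(d;h,\gamma)=\sup\frac{E(\rho_t)-E(\rho)}{t}. \tag{3}$$
The supremum runs over $t>0$, all dimensions of $a$ and $B$, all states $\rho$, and all generators with $\|H\|\le h$ and $\|M\|\le\gamma$. Note that $\|M\|\le\sum_k\|L_k\|^2$.

### 2.3 Results

Define
$$C(h,\gamma)=\max_{0\le q\le1}\Big[\frac\gamma2\big(q+\sqrt q\big)+2h\sqrt{q(1-q)}\Big]. \tag{4}$$
It satisfies $\max(h,\gamma)\le C(h,\gamma)\le h+\gamma$.

**Theorem 1.** For each of the five measures, all $d\ge2$ and all $h,\gamma\ge0$,
$$(2\ln d-3)\,C(h,\gamma)\le\Gamma_E(d;h,\gamma)\le(2\ln d+4)\,C(h,\gamma). \tag{5}$$
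For $E_F$, $E_C$ and $E_{sq}$, the factor $2\ln d+4$ can be replaced by $2\operatorname{arccosh}d$.

**Theorem 2.** For $E_F$, $E_C$ and $E_{sq}$, and all $d\ge2$,
$$2\ln d+\frac1{10\,d^{6}}\le\Gamma_E(d;0,1)\le2\ln d+\frac1{d^{6}}. \tag{6}$$
For $E_R$ and $E_R^\infty$ the same lower bound holds, and the upper bound is $2\ln d+9d^{-3}$.

## 3. The density operator: quantum jumps and the evolution between them

### 3.1 Decomposition of the semigroup

Put $G=-iH-M/2$. We expand $e^{t\mathcal L}$ in powers of the completely positive map $\rho\mapsto\sum_kL_k\rho L_k^\dagger$, as in the quantum jump method [12]. The zeroth term is conjugation by $e^{tG}$, and the sum of the other terms is completely positive. Hence
$$\rho_t=\sum_{k\ge0}K_k\rho K_k^\dagger,\qquad K_0=e^{tG},\qquad\sum_kK_k^\dagger K_k=1, \tag{7}$$
with finitely many operators $K_k$ on $AB$.

Every function $J$ of states is extended to unnormalized states by $J(\lambda\rho)=\lambda J(\rho)$.

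### 3.2 Moving the system $A$ across the cut

The operators $K_k$ are local for the cut $a:AB$. We therefore compare a quantity $J$ for the cut $aA:B$ with its analogue $J'$ for the cut $a:AB$. Such comparisons are familiar from entanglement distribution [13]. Set
$$\delta=J-J',\qquad g(\rho)=\delta(\rho)-\ell\,\mathrm{Tr}\,\rho .$$

**Lemma 1.** Suppose that $\sum_kJ'(K_k\rho K_k^\dagger)\le J'(\rho)$ and that $\delta\le\ell$ on normalized states. Then
$$\sum_kJ(K_k\rho K_k^\dagger)\le J(\rho)+g(K_0\rho K_0^\dagger)-g(\rho). \tag{8}$$

*Proof.* Write $J=J'+\delta$ in each term, and use $\delta\le\ell$ in the terms with $k\ge1$. The left side is then at most
$$J'(\rho)+\delta(K_0\rho K_0^\dagger)+\ell\big(1-\mathrm{Tr}\,K_0\rho K_0^\dagger\big),$$
which equals the right side. ∎

The jumps no longer appear on the right of (8). It remains to follow $g$ along the evolution $K_0$.

### 3.3 The drift between jumps

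For Hermitian $X$ write $\langle X\rangle=\mathrm{Tr}\,\rho X$ and $\|X\|_\rho=\langle X^2\rangle^{1/2}$. Thus $\|X\|_\rho$ is the Hilbert–Schmidt norm of $X\rho^{1/2}$.

**Lemma 2.** Let $\delta$ be a continuous function of the states of $AB$ and any spectator system. Suppose that it is differentiable at every full-rank state $\rho$, with gradient $Z=Z(\rho)$, and put $Y=\ell+Z$. Then
$$g(K_0\rho K_0^\dagger)-g(\rho)\le\Gamma t$$
for all states $\rho$, in each of the following cases.

(a) $\Gamma=2r\,C(h,\gamma)$, if $r\ge\ell$ and $\|Z\|_\rho\le r$ at every full-rank state.

(b) $\Gamma=\gamma(\Lambda+\varepsilon)$, if $h=0$, $\varepsilon\ge0$ and $\langle Y^2\rangle/(4\Lambda)-\langle Y\rangle\le\varepsilon$ at every full-rank state.

*Proof.* By continuity we may assume that $\rho$ has full rank. Then $e^{sG}\rho e^{sG^\dagger}$ has full rank and trace at most one for all $s\ge0$. Since $g$ is homogeneous and $\Gamma\ge0$, it suffices to bound the derivative at $s=0$ by $\Gamma$, for every full-rank normalized state.

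This derivative is $W(\ell-Z)$, where
$$W(X)=-\mathrm{Tr}\,X(G\rho+\rho G^\dagger)=\mathrm{Re}\,\big(X\Psi,(M+2iH)\Psi\big).$$
Here $\Psi=\rho^{1/2}$, and $(\cdot,\cdot)$ is the Hilbert–Schmidt product.

Let $\mu=\langle X\rangle$ and $\nu=\|X\|_\rho$. For the term in $M$ we use $\|M-\gamma/2\|\le\gamma/2$. In the term in $H$ we may replace $X$ by $X-\mu$, because $\mathrm{Re}\,(\Psi,iH\Psi)=0$. The Cauchy–Schwarz inequality gives
$$W(X)\le\frac\gamma2(\mu+\nu)+2h\sqrt{\nu^2-\mu^2}. \tag{9}$$

(a) Since $W(1)=\langle M\rangle\ge0$, we have $W(\ell-Z)\le W(r-Z)$. For $X=r-Z$ write $\mu=2rq$. Then $q\in[0,1]$, because $|\langle Z\rangle|\le r$. Moreover
$$\nu^2\le2r^2-2r\langle Z\rangle=4r^2q .$$
Inserting this in (9) gives $W\le2rC(h,\gamma)$.

(b) Take $X=\ell-Z=\Lambda-Y$ and use $\nu\le(\nu^2+\Lambda^2)/(2\Lambda)$. This gives
$$\frac{\mu+\nu}2\le\frac{\langle(X+\Lambda)^2\rangle}{4\Lambda}=\Lambda-\langle Y\rangle+\frac{\langle Y^2\rangle}{4\Lambda}\le\Lambda+\varepsilon .\qquad∎$$

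## 4. Entanglement of formation, entanglement cost and squashed entanglement

### 4.1 The drift of the conditional entropy

We first apply Lemma 2 to $\delta=-S(A|B)$, where $B$ may include spectators. The gradient is
$$Z=\ln\rho-\ln\beta,\qquad\beta=1_A\otimes\rho_B .$$
The state $\beta/d$ is the average of $\rho$ over conjugation by the $d^2$ Weyl unitaries of $A$. Hence $\rho\le d\beta$ [1], and $\delta\le\ell$.

Let $\rho$ and $\beta$ have eigenvalues $\lambda_i$ and $\beta_j$, with eigenvectors $|i\rangle$ and $|j\rangle$. Following ref. [14], let $z$ be the random variable which equals $\ln(\lambda_i/\beta_j)$ with probability $\lambda_i|\langle j|i\rangle|^2$. Since
$$\langle j|Z\rho^{1/2}|i\rangle=\sqrt{\lambda_i}\,\langle j|i\rangle\ln(\lambda_i/\beta_j),$$
we have $\langle Z\rangle=\mathbb Ez$ and $\langle Z^2\rangle=\mathbb Ez^2$. Also, using $\beta^{-1}\le d\rho^{-1}$,
$$\mathbb Ee^{-z}=\mathrm{Tr}\,\beta=d,\qquad\mathbb Ee^{z}=\mathrm{Tr}\,\rho^2\beta^{-1}\le d. \tag{10}$$

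Thus $\mathbb E\cosh z\le d$. The function $s\mapsto\cosh\sqrt s$ is convex and increasing, so $\mathbb Ez^2\le(\operatorname{arccosh}d)^2$. An estimate of this kind was used by Tan and Tan [15] to prove continuity of the conditional entropy in fidelity. Lemma 2(a) therefore applies with $r=\operatorname{arccosh}d$.

For Lemma 2(b) put $y=\ell+z$, so that $\mathbb Ee^{-y}=1$ and $\mathbb Ee^y\le d^2$. Appendix A shows that, for every real $y$,
$$\frac{y^2}{4\Lambda}-y\le e^{-y}-1+e^{y-4\Lambda}. \tag{11}$$
Taking expectations and using $e^{-4\Lambda}=d^{-8}$, we see that Lemma 2(b) applies with $\varepsilon=d^{-6}$.

In the rest of this section $\Gamma$ denotes either of the two resulting constants.

### 4.2 The three measures

For a pure state $\psi$ of $aABRR'$ define
$$J=\tfrac12I(aA:B|R),\qquad J'=\tfrac12I(a:AB|R).$$
Let $k$ also denote a register which records the outcome of the measurement $\{K_k\}$. Data processing and the chain rule give
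$$I(a:AB|R)_{\rm before}\ge I(a:ABk|R)_{\rm after}\ge I(a:AB|Rk)_{\rm after}.$$
This is the first hypothesis of Lemma 1.

Purity gives $S(A|aR)=-S(A|BR')$, so that
$$J-J'=\tfrac12\big[S(A|aR)-S(A|BR)\big]=-\tfrac12\big[S(A|BR)+S(A|BR')\big]\le\ell .$$
Section 4.1 applies to each of the two conditional entropies. Lemmas 1 and 2 then yield
$$\sum_kJ(K_k\psi K_k^\dagger)\le J(\psi)+\Gamma t. \tag{12}$$

*Squashed entanglement.* Let $\psi$ purify an extension $\rho_{aABR}$. Adjoining the record $k$ to $R$ gives an extension of $\rho_t$. Half of its conditional mutual information is the left side of (12). Taking the infimum over extensions gives $E_{sq}(\rho_t)\le E_{sq}(\rho)+\Gamma t$.

*Entanglement of formation.* Take $R$ and $R'$ trivial, so that $J$ is the entanglement entropy. Apply (12) to each member of an optimal decomposition of $\rho$. By (7) the resulting pure states form a decomposition of $\rho_t$. Hence $E_F(\rho_t)\le E_F(\rho)+\Gamma t$.

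*Entanglement cost.* The state $\rho_t^{\otimes n}$ is obtained from $\rho^{\otimes n}$ by evolving one copy at a time, with the other copies as ancillas. Therefore $E_F(\rho_t^{\otimes n})\le E_F(\rho^{\otimes n})+n\Gamma t$. Dividing by $n$ gives the bound for $E_C$.

This proves the upper bounds of Theorems 1 and 2 for these three measures.

## 5. The relative entropy of entanglement

### 5.1 The two closest separable states

Let $\mathcal S$ and $\mathcal S'$ be the separable states for the cuts $aA:B$ and $a:AB$. Let $J=E_R$ and $J'$ be the corresponding relative entropies of entanglement. The first hypothesis of Lemma 1 holds because the measurement $\{K_k\}$ is local for the second cut.

Let $\rho$ have full rank, and let $\sigma\in\mathcal S$ and $\tau\in\mathcal S'$ be minimizers. Both have full rank.

The convex function $J$ lies below the smooth function $D(\cdot\|\sigma)$ and touches it at the interior point $\rho$. It is therefore differentiable at $\rho$, with the same derivative. The same holds for $J'$ and $\tau$. Since also $\delta(\rho)=\mathrm{Tr}\,\rho(\ln\tau-\ln\sigma)$, the homogeneous function $\delta$ has gradient
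$$Z=\ln\tau-\ln\sigma .$$

Let $\Delta$ be the dephasing of $A$ in a fixed basis. It is an average over $d$ unitary conjugations, one of them trivial, so $\omega\le d\,\Delta(\omega)$ for all $\omega\ge0$. It maps both $\mathcal S$ and $\mathcal S'$ into $\mathcal S\cap\mathcal S'$. Operator monotonicity of the logarithm gives
$$J(\rho)\le D(\rho\|\Delta(\tau))\le J'(\rho)+\ell .$$
By continuity, $\delta\le\ell$ on all states.

Denote the derivative of the logarithm at $\sigma$ by
$$T_\sigma(\omega)=\int_0^\infty(\sigma+s)^{-1}\omega(\sigma+s)^{-1}ds .$$
This map is positive, and $T_\sigma(\sigma)=1$. Differentiating $D(\rho\|\cdot)$ at $\sigma$ along the segment towards $\omega\in\mathcal S$ shows that $\langle T_\sigma(\omega)\rangle\le1$. We take $\omega=\Delta(\tau)$, and argue in the same way with $\sigma$ and $\tau$ exchanged. This gives
$$\langle T_\sigma(\tau)\rangle\le d,\qquad\langle T_\tau(\sigma)\rangle\le d. \tag{13}$$

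These inequalities play the role of (10).

### 5.2 The drift

Appendix B shows that, for $\sigma>0$ and $\omega\ge0$,
$$\big(\ln(\sigma+\omega)-\ln\sigma\big)^2\le T_\sigma(\omega). \tag{14}$$

Put $\sigma'=\sigma+\tau/d$ and $\tau'=\tau+\sigma/d$, and write
$$Z=(\ln\tau'-\ln\sigma')+(\ln\sigma'-\ln\sigma)-(\ln\tau'-\ln\tau).$$
Since $\sigma'/d\le\tau'\le d\sigma'$, the first bracket has operator norm at most $\ell$. By (13) and (14), each of the other two has $\|\cdot\|_\rho\le1$. Hence Lemma 2(a) applies with $r=\ell+2$.

Appendix C deduces from (13) and (14) that Lemma 2(b) applies with $\varepsilon=9d^{-3}$.

By convexity, $E_R(\rho_t)\le\sum_kJ(K_k\rho K_k^\dagger)$. Lemmas 1 and 2 now give the upper bounds of Theorems 1 and 2 for $E_R$. They pass to $E_R^\infty$ by evolving one copy at a time, as in section 4.2.

## 6. A solvable model

Let $N=d^2$, $\dim a=d$ and $B=\mathbb C^N\otimes\mathbb C^2$. The qubit will record whether a jump has occurred.

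Let $V_0,\dots,V_{N-1}$ be the Weyl unitaries of $A$, and let $|\Phi\rangle$ be maximally entangled on $aA$. The vectors $V_j|\Phi\rangle$ are orthonormal. For a vector $c$ and an operator $O$ on $\mathbb C^N$, define
$$|\psi(c)\rangle=\sum_jc_j\,V_j|\Phi\rangle\otimes|j\rangle,\qquad\tilde O=V(1_A\otimes O)V^\dagger,\qquad V=\sum_jV_j\otimes|j\rangle\langle j| .$$
Then $\tilde O|\psi(c)\rangle=|\psi(Oc)\rangle$. For a unit vector $c$, the entanglement entropy of $\psi(c)$ is the Shannon entropy of the weights $|c_j|^2$.

Fix a non-uniform probability vector $w$ with positive entries, and put
$$c_j=\sqrt{w_j},\qquad x_j=\ln(Nw_j),\qquad X=\mathrm{diag}(x_j),\qquad\mu=\langle c|X|c\rangle,\qquad\nu=\|Xc\| .$$
Then $\nu>|\mu|$. Let $m$ and $v$ be the unit vectors along $Xc+\nu c$ and $Xc-\mu c$. Let $u$ be the unit vector with equal positive entries. Set
$$H_0=ih\big(|c\rangle\langle v|-|v\rangle\langle c|\big),\qquad L_0=\sqrt\gamma\,|u\rangle\langle m|,\qquad M_0=L_0^\dagger L_0 .$$
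The model has the Hamiltonian $H=\tilde H_0\otimes|0\rangle\langle0|$ and the single jump operator $L=\tilde L_0\otimes|1\rangle\langle0|$. Thus $\|H\|=h$ and $\|M\|=\gamma$.

Start from $|\psi(c)\rangle|0\rangle$, and let $c(t)=e^{-t(iH_0+M_0/2)}c$ and $n_t=\|c(t)\|^2$. The exact solution is
$$\rho_t=|\psi(c(t))\rangle\langle\psi(c(t))|\otimes|0\rangle\langle0|+(1-n_t)\,|\psi(u)\rangle\langle\psi(u)|\otimes|1\rangle\langle1| .$$
Its coherent information is
$$f(t)=-\sum_j|c_j(t)|^2\ln\frac{|c_j(t)|^2}{n_t}+(1-n_t)\Lambda .$$
All five measures satisfy $E(\rho_t)\ge f(t)$, with equality at $t=0$. Hence $\Gamma_E\ge f'(0)$.

We have $M_0c=\gamma(Xc+\nu c)/(2\nu)$ and $iH_0c=hv$. Differentiating $f$ therefore gives
$$f'(0)=\mathrm{Re}\,\langle Xc|(M_0+2iH_0)c\rangle=\frac\gamma2(\mu+\nu)+2h\sqrt{\nu^2-\mu^2}. \tag{15}$$
So the model saturates (9). In Appendix D we evaluate (15) for
$$w_0=q,\qquad w_j=\frac{1-q}{N-1}\quad(j\ge1), \tag{16}$$
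and obtain the lower bounds in (5) and (6). This completes the proof of both theorems.

## 7. Application to the area law

Consider a finite lattice whose sites have dimension $d_0\ge2$. Let $\mathcal L=\sum_X\mathcal L_X$, where $\mathcal L_X$ is a generator of the form (2) on the set of sites $X$, with strengths $h_X$ and $\gamma_X$. Let $E_\Omega$ be any of the five measures for the cut between a region $\Omega$ and its complement.

**Corollary.** For every state $\rho$, region $\Omega$ and time $t\ge0$,
$$E_\Omega(\rho_t)\le E_\Omega(\rho)+t\sum_{X\text{ meeting both sides}}C(h_X,\gamma_X)\,\big(|X|\ln d_0+4\big). \tag{17}$$

*Proof.* Write $e^{t\mathcal L}=\lim_n\big(\prod_Xe^{t\mathcal L_X/n}\big)^n$. A factor supported on one side of the cut cannot increase $E_\Omega$. For any other factor, the smaller part of $X$ has at most $|X|/2$ sites, and Theorem 1 applies with the remaining sites as ancillas.

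Summing the increments and using continuity proves (17) for $E_F$, $E_{sq}$ and $E_R$. Applying this to many copies of the lattice proves it for $E_C$ and $E_R^\infty$. ∎

For finite-range generators of bounded strength on a cubic lattice, the sum in (17) is at most a constant times $|\partial\Omega|$. An area law therefore persists for all finite times.

This extends the Hamiltonian stability result of ref. [2] to dissipative evolution. It complements the area law for fixed points in ref. [16], which concerns the mutual information, assumes rapid mixing and carries a logarithmic correction.

## 8. Comments and conclusion

- **Other measures.** The question of ref. [6] was posed for pure initial states. For these, our bounds for $E_F$ hold for every quantity lying between the coherent information and $E_F$. Indeed, the two agree at $t=0$, and the model of section 6 starts from a pure state. This covers the distillable entanglement and the distillable key [11].

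- **Competition between the two mechanisms.** If $h$ and $\gamma$ are both positive, then $C(h,\gamma)<h+\gamma$. Dissipation is most effective at $q=1$, and the Hamiltonian at $q=1/2$.

- **The excess over $2\ln d$.** Any channel on $AB$ can be implemented by teleporting $A$ across the cut and back, at a cost $2\ln d$. This suggests the value $2\gamma\ln d$ for the dissipative rate. Theorem 2 shows that this value is exceeded for every $d$. In the model, the excess comes from the evolution between jumps.

- **Entropy and mutual information.** These quantities cannot replace $E$ in Theorem 1. For $L=|11\rangle\langle00|$ and the initial state $|00\rangle$, both $S(A)$ and $I(A:B)$ equal the binary entropy of $e^{-t}$, whose initial slope is infinite. The state remains separable throughout.

- **Limits of the results.** For pure states and $\gamma=0$, we do not improve the additive constant in (1). The lower bounds use $\dim B=2d^2$. The exact coefficient of $d^{-6}$ remains open, as does the true order of the correction for $E_R$.

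In conclusion, the logarithmic bound on entangling rates holds for every finite-dimensional quantum dynamical semigroup and every initial state. The optimal coefficient of $\ln d$ is $2C(h,\gamma)$ for all five measures.

## Appendix A: Proof of inequality (11)

Note that $\Lambda\ge\ln4>1$. Both sides of (11) are invariant under $y\mapsto4\Lambda-y$. It therefore suffices to show that
$$e^{-y}-1+y\ge\frac{y^2}{4\Lambda}\qquad\text{for }y\le2\Lambda .$$
For $y\le0$ the left side is at least $y^2/2$.

For $y\ge0$ we use $e^{-y}\ge(2-y)/(2+y)$. This is trivial for $y\ge2$, and for $y<2$ it follows from $2\operatorname{artanh}(y/2)\ge y$. Hence, for $0\le y\le2\Lambda$,
$$e^{-y}-1+y\ge\frac{y^2}{2+y}\ge\frac{y^2}{2+2\Lambda}\ge\frac{y^2}{4\Lambda}.$$

## Appendix B: Proof of inequality (14)

The resolvent formula for the logarithm gives
$$U:=\ln(\sigma+\omega)-\ln\sigma=\int_0^\infty(\sigma+\omega+s)^{-1}\omega(\sigma+s)^{-1}ds .$$
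Split $\omega=\omega^{1/2}\omega^{1/2}$ and apply the Cauchy–Schwarz inequality. For all vectors $\phi$ and $\chi$,
$$|\langle\phi|U|\chi\rangle|^2\le\langle\phi|T_{\sigma+\omega}(\omega)|\phi\rangle\,\langle\chi|T_\sigma(\omega)|\chi\rangle .$$
Now $T_{\sigma+\omega}(\omega)\le T_{\sigma+\omega}(\sigma+\omega)=1$. Maximizing over unit vectors $\phi$ gives $\|U\chi\|^2\le\langle\chi|T_\sigma(\omega)|\chi\rangle$, which is (14).

## Appendix C: The dissipative estimate for $E_R$

Put $\eta=d\tau$, so that $Y=\ln\eta-\ln\sigma$. By (13),
$$\langle T_\sigma(\eta)\rangle\le d^2,\qquad\langle T_\eta(\sigma)\rangle\le1 .$$
Let $\xi=\sigma+d^{-5}\eta$. Then $\eta\le d^5\xi$ and $\langle T_\eta(\xi)\rangle\le1+d^{-5}$. Write $Y=U+Y'$, with
$$U=\ln\xi-\ln\sigma\ge0,\qquad Y'=\ln\eta-\ln\xi .$$
By (14), $\|U\|_\rho\le d^{-3/2}$.

We have $Y'=\int_0^\infty D_s\,ds$, where
$$D_s=(\xi+s)^{-1}-(\eta+s)^{-1}=(\xi+s)^{-1}(\eta-\xi)(\eta+s)^{-1}.$$
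Expanding the product shows that
$$D_s(\xi+s)D_s=D_s+(\eta+s)^{-1}(\xi-\eta)(\eta+s)^{-1}.$$
Therefore
$$\int_0^\infty\langle D_s(\xi+s)D_s\rangle\,ds=\langle Y'\rangle+\langle T_\eta(\xi)\rangle-1\le\langle Y\rangle+d^{-5}. \tag{18}$$

Let $\theta=d^8/e-1$. Let $P_s$ be the spectral projection of $\xi$ onto the eigenvalues at least $s/\theta$, and put $Q_s=1-P_s$. Integration on each eigenspace of $\xi$ gives
$$\int_0^\infty P_s(\xi+s)^{-1}ds=4\Lambda-1,\qquad\int_0^\infty Q_s\,\xi(\xi+s)^{-2}ds=e\,d^{-8}. \tag{19}$$

For $\Psi=\rho^{1/2}$ and any $\phi$ of unit Hilbert–Schmidt norm,
$$(\phi,Y'\Psi)=\int_0^\infty(P_s\phi,D_s\Psi)\,ds+\int_0^\infty\big((\xi+s)^{-1}Q_s\phi,\ (\eta-\xi)(\eta+s)^{-1}\Psi\big)\,ds .$$
We apply the Cauchy–Schwarz inequality three times.

- The first integral has modulus at most $\sqrt{(4\Lambda-1)(\langle Y\rangle+d^{-5})}$, by (18) and (19).
- In the second integral, the term with $\eta$ contributes at most $(d^5\cdot e\,d^{-8})^{1/2}$. Here we use $\eta\le d^5\xi$, (19) and $T_\eta(\eta)=1$.
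- The term with $\xi$ contributes at most $(e\,d^{-8})^{1/2}(1+d^{-5})^{1/2}$.

Adding the bound on $U$, we obtain
$$\|Y\|_\rho\le\sqrt{(4\Lambda-1)(\langle Y\rangle+d^{-5})}+\kappa ,$$
where, for $d\ge2$,
$$\kappa=d^{-3/2}\Big[1+\sqrt e+\sqrt e\,d^{-5/2}\sqrt{1+d^{-5}}\Big]\le2.95\,d^{-3/2}.$$
One more application of the Cauchy–Schwarz inequality gives $\langle Y^2\rangle\le4\Lambda(\langle Y\rangle+d^{-5}+\kappa^2)$. Since $d^{-5}+\kappa^2\le9d^{-3}$, the hypothesis of Lemma 2(b) holds with $\varepsilon=9d^{-3}$.

## Appendix D: Evaluation of the model

Regard $x_j$ as a random variable with the distribution (16). The right side of (15) is then a function $F(x)$ of its mean, its $L^2$ norm and its standard deviation. Each of these is 1-Lipschitz in $L^2(w)$, so $F$ is Lipschitz with constant $\gamma+2h$.

**The lower bound in (5).** Let $1/2\le q<1$. Let $x^*$ equal $\Lambda$ for $j=0$ and zero otherwise. Then $F(x^*)$ is $\Lambda$ times the bracket in (4). Moreover
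$$\|x-x^*\|^2=q\ln^2q+(1-q)\ln^2\frac{(1-q)N}{N-1}\le\tfrac12\ln^22+4e^{-2}<1 .$$
The maximum in (4) is attained in $[1/2,1]$, because replacing $q<1/2$ by $1-q$ does not decrease the bracket. Taking the supremum over $q$ gives
$$\Gamma_E\ge\Lambda C-(\gamma+2h)\ge(\Lambda-3)\,C .$$

**The lower bound in (6).** Take $h=0$, $\gamma=1$ and $q=1-p$, with $p=e^{-2}(N-1)N^{-4}$. The variable $y=\Lambda-x$ equals $-\ln(1-p)$ with probability $1-p$, and $4\Lambda+2$ with probability $p$.

Write $\bar y=\mathbb Ey$. Since $-(1-p)\ln(1-p)\le p$,
$$0\le\bar y\le p(4\Lambda+3),\qquad\mathbb E\,y(y-4\Lambda)\ge-4\Lambda p+2p(4\Lambda+2)=4p(\Lambda+1).$$
Consequently
$$\nu^2=\Lambda^2-2\Lambda\bar y+\mathbb Ey^2\ge\Lambda^2+2\Lambda(\bar y+2p)+4p .$$
For $N\ge4$ we have $p(4\Lambda+5)^2\le e^{-2}N^{-3}(4\ln N+5)^2<1$. Hence $(\bar y+2p)^2\le4p$, and so $\nu\ge\Lambda+\bar y+2p$.

Since $\mu=\Lambda-\bar y$, equation (15) gives
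$$\Gamma_E(d;0,1)\ge\Lambda+p=2\ln d+e^{-2}(1-d^{-2})\,d^{-6}\ge2\ln d+\frac1{10\,d^6}.$$

## References

[1] S. Bravyi, Phys. Rev. A **76**, 052319 (2007).

[2] K. Van Acoleyen, M. Mariën and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013); M. Mariën, K. M. R. Audenaert, K. Van Acoleyen and F. Verstraete, Commun. Math. Phys. **346**, 35 (2016).

[3] K. M. R. Audenaert, J. Math. Phys. **55**, 112202 (2014).

[4] A. Stottmeister, *Sharp quantum entropy mixing rates and the operator layer cake theorem*, arXiv:2609.39814.

[5] T. Khalil and J. Richert, *Entropy and applications of the area law in open quantum systems*, arXiv:1910.00415.

[6] A. Vershynina, *Entanglement rates for bipartite open systems*, arXiv:1505.00416.

[7] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996); P. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A **34**, 6891 (2001).

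[8] M. Christandl and A. Winter, J. Math. Phys. **45**, 829 (2004); R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004).

[9] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).

[10] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[11] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005); R. Horodecki, P. Horodecki, M. Horodecki and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).

[12] J. Dalibard, Y. Castin and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992).

[13] A. Streltsov, H. Kampermann and D. Bruß, Phys. Rev. Lett. **108**, 250501 (2012); T. K. Chuan et al., Phys. Rev. Lett. **109**, 070501 (2012).

[14] M. Nussbaum and A. Szkoła, Ann. Statist. **37**, 1040 (2009).

[15] M. S. Tan and E. Y.-Z. Tan, *Fully quantum fidelity-based entropic continuity bounds*, arXiv:2610.25299.

[16] F. G. S. L. Brandão, T. S. Cubitt, A. Lucia, S. Michalakis and D. Pérez-García, J. Math. Phys. **56**, 102202 (2015).
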